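\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Multilevel Dyson Brownian motions for all $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\normalsize
Multilevel Dyson Brownian motions (MDBMs) are interlacing particle systems whose levels evolve as Dyson Brownian motions. Their theory has so far been restricted to $\beta\ge2$. We construct the MDBM for every $\beta>0$, and from every point of the Gelfand-Tsetlin cone, as the pathwise unique strong solution of a stochastic differential equation. Its law depends continuously on $\beta$ and on the starting point. We also prove that, for every $\beta>0$, it is the diffusive limit of the Jack Markov chains of \cite{GS}, which answers the questions about this limit raised there.
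\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$ and $\theta=\beta/2>0$. The $\theta$-Dyson Brownian motion ($\theta$-DBM) of dimension $N$ is the process in the Weyl chamber $\W:=\{x\in\R^N:x_1\le\cdots\le x_N\}$ governed by the stochastic differential equation (SDE)
\begin{equation}\label{DBM}
\dd Y_i(t)=\theta\sum_{j\ne i}\frac{\dd t}{Y_i(t)-Y_j(t)}+\dd B_i(t),\quad i=1,\ldots,N.
\end{equation}
For $\theta=\frac12,1,2$, it was found by \textsc{Dyson} \cite{Dy} as the spectrum of a Brownian matrix. \textsc{C\'epa} and \textsc{L\'epingle} \cite{CL} solved \eqref{DBM} for all $\theta>0$.

\medskip

The spectra of the nested corners of such a matrix form a point of the Gelfand-Tsetlin cone
\[
\K:=\big\{(x^k_i)_{1\le i\le k\le N}:\ x^k_i\le x^{k-1}_i\le x^k_{i+1}\text{ for all }1\le i<k\le N\big\}.
\]
At a fixed time, and when the matrix starts from $0$, level $k-1$ is obtained from level $k$ by sampling the Dixon-Anderson density
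\[
\lambda^{k,\theta}(x,y):=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\prod_{i<j}(y_j-y_i)\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_{i<j}(x_j-x_i)^{1-2\theta}
\]
on the set of $y\in\R^{k-1}$ that interlace with $x\in\R^k$. For any $\theta>0$, this is the law of the ordered roots of $s\mapsto\sum_iw_i\prod_{l\ne i}(s-x_l)$, where $w$ is Dirichlet$(\theta,\ldots,\theta)$ distributed \cite[Proposition 4.2.1]{Fo}. The latter description defines the kernel also when coordinates of $x$ coincide, and shows that it is weakly continuous in $(\theta,x)$. Applying the kernels for $k=N,\ldots,2$ in turn gives a kernel $\Lambda^{N,\theta}$ from the top level to the lower ones. Laws of the form $\mu\times\Lambda^{N,\theta}$, with $\mu$ a law on $\W$, are called $\theta$-Gibbs.

\medskip

An MDBM is a diffusion in $\K$ that preserves the class of $\theta$-Gibbs laws and, when started from one of them, has a $\theta$-DBM on each level. For $\theta=1$, \textsc{Warren} \cite{Wa} built it by reflecting the Brownian particles of each level off those of the level below. For general $\theta$, \textsc{Gorin} and \textsc{Shkolnikov} \cite{GS} introduced Markov chains on $\K\cap\Z^{N(N+1)/2}$ defined through Jack polynomials and proved their tightness under the diffusive scaling. For $\theta\ge2$, they identified the limit with the solution of
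\begin{equation}\label{SDE}
\dd X^k_i=b^k_i(X)\,\dd t+\dd B^k_i,\qquad
b^k_i(x):=(\theta-1)\bigg(\sum_{j=1}^{k-1}\frac1{x^k_i-x^{k-1}_j}-\sum_{j\ne i}\frac1{x^k_i-x^k_j}\bigg).
\end{equation}
They also proved weak existence and uniqueness for \eqref{SDE} when $\theta>1$ and the starting point is interior. They conjectured that the limit of the chains solves \eqref{SDE} for all $\theta>1$ and that its levels are $\theta$-DBMs for all $\theta>0$, and they asked for a description of the limit when $\theta<1$.

The closest work to ours is that of \textsc{Budway} and \textsc{Shkolnikov} \cite{BS}. For $\theta>1$ and every $\theta$-Gibbs initial law, \cite[Theorem 1.1]{BS} provides a weak solution of \eqref{SDE} with the two defining properties of an MDBM, unique in law among the solutions having the prescribed fixed time distributions. To our knowledge, no MDBM has been characterized for any $\theta<1$, including the real symmetric case $\theta=\frac12$.

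\medskip

For $\theta<1$, adjacent levels attract each other, and \eqref{SDE} needs an interpretation. We impose it only where it makes sense. Let $I:=\{(k,i):1\le i\le k\le N\}$, and write $x_\alpha=x^k_i$ and $b_\alpha=b^k_i$ for $\alpha=(k,i)$. We call $(k-1,i-1)$ and $(k-1,i)$ the \textit{left} and the \textit{right parent} of $\alpha$, whenever they belong to $I$. Let $d_\alpha(x)$ be the distance from $x_\alpha$ to its nearest parent, with $d_{(1,1)}:=\infty$. By interlacing, $b_\alpha(x)$ is well defined as soon as $d_\alpha(x)>0$.

\begin{definition}\label{def}
A \textit{solution} is a pair $(X,B)$ on a filtered probability space, where $B$ is a standard Brownian motion in $\R^I$ with respect to the filtration and $X$ is a continuous adapted $\K$-valued process, such that almost surely:
\begin{enumerate}[(i)]
\item the set $\{t\ge0:X(t)\in\partial\K\}$ has Lebesgue measure zero;
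\item for every $\alpha\in I$ and every interval $[s,t]$ on which $d_\alpha(X)>0$,
\[
X_\alpha(t)-X_\alpha(s)=\int_s^tb_\alpha(X(u))\,\dd u+B_\alpha(t)-B_\alpha(s).
\]
\end{enumerate}
\end{definition}

Nothing is prescribed for a particle while it touches a parent. Every $\K$-valued weak solution of \eqref{SDE} in the ordinary sense (for which the drift has to be defined at almost all times) is a solution. Our main result is the following.

\begin{theorem}\label{main}
Let $\theta>0$.
\begin{enumerate}[(a)]
\item For every $x\in\K$, there is a solution with $X(0)=x$ that is adapted to the filtration of $B$. Solutions started from $x$ are pathwise unique and unique in law, and $X$ is a strong Markov process.
\item If $\theta>1$, then $\E\int_0^T|b_\alpha(X(t))|\,\dd t<\infty$ for all $\alpha$, $T$ and $x$, and \eqref{SDE} holds in the ordinary sense. If $\theta=1$, then $X$ is the Warren process.
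\item Let $X(0)$ have the law $\mu_0\times\Lambda^{N,\theta}$, where $\mu_0$ is any law on $\W$. Then each level $X^k$ is a $\theta$-DBM, and $X(t)$ has the law $\mu_t\times\Lambda^{N,\theta}$ for all $t\ge0$, where $\mu_t$ is the time $t$ law of the $\theta$-DBM started from $\mu_0$.
\end{enumerate}
\end{theorem}

Thus, \cite[Theorem 1.1]{BS} extends to all $\theta>0$. In addition, the solution is strong, the initial law is arbitrary, and uniqueness requires no assumption on the fixed time distributions.

\begin{remark}
Near a generic point of $\partial\K$, and after a change of measure, the vanishing gap is $\sqrt2$ times a Bessel process of dimension $\theta$ (see Step 1 in Section \ref{sec:uniq}). This is why \eqref{SDE} cannot be read in the ordinary sense for $\theta\le1$, as anticipated in \cite{GS}. It also shows that $\theta>0$ is the whole range, since Bessel processes of dimension $\theta\le0$ cannot be reflected at $0$ (see \cite[Chapter XI]{RY}).
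\end{remark}

Our second result contains \cite[Theorem 1.2]{BS}, which treats the limit $\theta\downarrow1$ for Gibbs initial laws whose limiting top level does not charge $\partial\W$.

\begin{theorem}\label{cont}
Let $\theta_n\to\theta\in(0,\infty)$, and let $\nu_n\to\nu$ weakly on $\K$. Then the solutions with parameters $\theta_n$ and initial laws $\nu_n$ converge in distribution to the solution with parameter $\theta$ and initial law $\nu$.
\end{theorem}

Together with Theorem \ref{main}, our third result settles the conjectures of \cite{GS} quoted above. The Jack chain is recalled in Section \ref{sec:jack}.

\begin{theorem}\label{jack}
Let $\theta>0$. For $h>0$, let $m^h$ be a Jack chain, and suppose that the law of $h\,m^h(0)$ converges weakly to a law $\nu$ on $\K$ as $h\downarrow0$. Then $\big(h\,m^h_\alpha(t/h^2)-t/h\big)_{\alpha\in I}$, $t\ge0$ converges in distribution, in the Skorokhod space, to the solution with initial law $\nu$.
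\end{theorem}

The heart of the paper is uniqueness in law, which we prove by induction over the faces of $\K$. Near a face, a Girsanov transformation (a device used already in \cite{GS}) leaves a scale invariant model in a cone, and one has to show that there is only one way to leave its vertex. This scheme comes from the theory of reflected Brownian motion, see \textsc{Kwon} and \textsc{Williams} \cite{KW}, \textsc{Taylor} and \textsc{Williams} \cite{TW}, and also \cite{BP}. As in the work of \textsc{Costantini} and \textsc{Kurtz} \cite{CK}, we replace the Krein-Rutman theorem used there by a ratio limit theorem for a killed chain; its proof is in the spirit of \cite{CV}. What makes the scheme work for our singular drifts is that, by compactness, solutions enter the interior of the cone uniformly fast. Consequently, only the classical interior Harnack inequality is needed. Strong solutions then come from two structural facts: given the lower levels, the drift of a level is cooperative if $\theta\le1$, and it is the gradient of a concave function if $\theta\ge1$. The general results on singular diffusions in Weyl chambers \cite{CL}, \cite{GM}, \cite{Ma} concern repulsion in the normal direction, and do not cover the oblique, and for $\theta<1$ attractive, drift in \eqref{SDE}.

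\medskip

Section \ref{sec:local} introduces the local models. Section \ref{sec:comp} establishes a compactness principle and applies it to the Jack chains, which yields weak existence. Uniqueness in law is shown in Section \ref{sec:uniq}. We prove Theorem \ref{main} in Section \ref{sec:main}, and Theorems \ref{cont} and \ref{jack} in Section \ref{sec:conv}. Appendix \ref{app} contains the facts about the $\theta$-DBM that we use.

\section{Preliminaries on the local models}\label{sec:local}

We set $\kappa:=\theta\wedge1$. The letter $C$ stands for finite constants that may change from line to line and are uniform over $\theta$ in compact subsets of $(0,\infty)$.

Fix $p\in\K$. A parent $\gamma$ of $\alpha$ is a \textit{$p$-parent} if $p_\gamma=p_\alpha$, and we then call $(\alpha,\gamma)$ an \textit{edge} of $p$. Let $\K_p\subset\R^I$ be the cone defined by the interlacing inequalities that correspond to the edges of $p$. Let $d^p_\alpha(x)$ be the distance from $x_\alpha$ to its nearest $p$-parent ($\infty$ if there is none). Let $b^p_\alpha$ be obtained from $b_\alpha$ by keeping only the terms $1/(x_\alpha-x_\iota)$ with $p_\iota=p_\alpha$. A \textit{$p$-solution} is defined as in Definition \ref{def}, with $\K_p$, $d^p$, $b^p$ in place of $\K$, $d$, $b$. Solutions are the same as $0$-solutions. We drop the superscript $p$ when there is no ambiguity.

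If $\alpha$ is on level $k$, $\iota\neq\alpha$ is on level $k$ or $k-1$, and $p_\iota=p_\alpha$, then $\iota$ is joined to $\alpha$ by the chain of edges that follows the interlacing order of these two levels. Hence $|x_\iota-x_\alpha|\ge d_\alpha(x)$ on $\K_p$, and
\begin{equation}\label{bbound}
|b_\alpha|\le C/d_\alpha.
\end{equation}
Let $D_k$ be the minimum of $d_\alpha$ over all $\alpha$ on the levels $1,\ldots,k$, so that $\partial\K_p=\{D_N=0\}$.

\medskip

Conditions (i) and (ii) are Borel conditions on the path of $(X,B)$. Therefore, the following standard facts hold exactly as for martingale problems (see \cite[Chapter 6]{SV}).
\begin{itemize}
\item \textit{Restarting.} If $\tau$ is a stopping time, then on $\{\tau<\infty\}$ the conditional law of $(X(\tau+\cdot),B(\tau+\cdot)-B(\tau))$ given the past is almost surely the law of a $p$-solution started from $X(\tau)$.
\item \textit{Gluing.} A pair that satisfies the definition up to a bounded stopping time can be continued by any Borel family of laws of $p$-solutions, and the result is a $p$-solution.
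\item \textit{Localized It\^o formula.} Suppose that, near each point, $f$ agrees with a $C^2$ function involving only coordinates $x_\alpha$ such that either $d_\alpha>0$ at that point, or $X_\alpha$ is already known to satisfy its SDE at all times. Then It\^o's formula holds for $f(X)$. Indeed, it holds between the successive exit times from such neighborhoods.
\end{itemize}
Moreover, the class of $p$-solutions is invariant under the Brownian scaling.

\medskip

For an edge $(\alpha,\gamma)$, consider the gap $R:=\pm(x_\alpha-x_\gamma)\ge0$, and put $b_R:=\pm(b_\alpha-b_\gamma)$ and $B_R:=\pm(B_\alpha-B_\gamma)$ with the same sign.

\begin{lemma}\label{gap}
Let $(\alpha,\gamma)$ be an edge with $\alpha$ on level $k$, and let $\rho>0$. At the points of $\K_p$ where $D_{k-1}\ge\rho$ and $0<R\le\rho$,
\begin{equation}\label{gapdrift}
-\frac{1-\kappa}R-\frac C\rho\le b_R\le\frac CR.
\end{equation}
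Let $\psi\in C^2([0,\infty))$ satisfy $\psi'(0)=0$ and $\psi'=0$ on $[\rho,\infty)$. Then, for any $p$-solution and as long as $D_{k-1}(X)\ge\rho$,
\begin{equation}\label{gapito}
\dd\psi(R)=\big(\psi''(R)+\psi'(R)\,b_R\big)\,\dd t+\psi'(R)\,\dd B_R.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Two consecutive particles of level $k-1$ with the same $p$-value have a common $p$-parent between them, so they are at least $2\rho$ apart. Hence, every particle entering $b_\alpha$ is at distance at least $\rho$ from $x_\alpha$, except for $\gamma$ and possibly the other child $\alpha'$ of $\gamma$. Since also $|b_\gamma|\le C/\rho$,
\[
b_R=(\theta-1)\Big(\frac1R-\frac1{R+R'}\Big)+O(1/\rho),
\]
where $R'$ is the gap of $(\alpha',\gamma)$ if this is an edge, and $R'=\infty$ otherwise. This gives \eqref{gapdrift}.

If $\psi'$ vanishes near $0$, then \eqref{gapito} is the localized It\^o formula. In general, replace $\psi'(r)$ by $\psi'(r)\zeta(nr)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. By \eqref{gapdrift} and $|\psi'(r)|\le Cr$, all integrands stay bounded, and they converge on $\{R>0\}$. In view of (i), we can let $n\to\infty$. \qed

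\medskip

The next lemma says that a particle inherits a modulus of continuity from its parents.

\begin{lemma}\label{osc}
Let $x$ be a c\`adl\`ag path in $\K_p$ on a compact interval $J$, let $\alpha\in I$, and let $\eta>0$. Suppose that the jumps of $x_\alpha$ and the oscillations over $J$ of its $p$-parents are at most $\eta$, and that $|x_\alpha(t)-x_\alpha(s)|<\eta$ whenever $d_\alpha(x)\ge\eta$ throughout $[s,t]\subset J$. Then the oscillation of $x_\alpha$ over $J$ is at most $7\eta$.
\end{lemma}

\noindent\textbf{Proof.} Suppose that $x_\alpha$ takes values $u$ and $v>u+7\eta$. Then its left $p$-parent stays below $u+\eta$ and its right $p$-parent stays above $v-\eta$. So $d_\alpha\ge\eta$ whenever $x_\alpha\in[u+2\eta,v-2\eta]$. This band is longer than $3\eta$, and $x_\alpha$ crosses it with jumps of size at most $\eta$. Hence, $x_\alpha$ moves by more than $\eta$ during a time interval spent in the band, a contradiction. \qed

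\section{Compactness principle}\label{sec:comp}

\subsection{Approximating sequences}

For $\delta\in(0,1)$, fix a smooth nonincreasing $\chi_\delta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\delta,\infty)$ and satisfies $|r\chi_\delta'(r)|\le\delta$. Such a function exists because $\int_0^\delta\dd r/r=\infty$.

\begin{definition}\label{approx}
Fix $p$, $\theta$ and $x\in\K_p$. Let $(X^n,B^n)$ be c\`adl\`ag adapted processes whose jumps are bounded by constants tending to $0$. Suppose that $X^n$ takes values in $\K_p$, that $B^n(0)=0$, and that $X^n(0)$ is deterministic and converges to $x$. We call $(X^n,B^n)$ an \textit{approximating sequence} if there are processes $q^n_\alpha$, $b^n_\alpha$ such that:
\begin{enumerate}[({A}1)]
\item $B^n$ is a martingale with $\dd\langle B^n_\alpha,B^n_\iota\rangle=\one_{\{\alpha=\iota\}}\,q^n_\alpha\,\dd t$ and $0\le q^n_\alpha\le C$.
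\item On every time interval on which $d_\alpha(X^n)$ is bounded away from $0$, it holds $\dd X^n_\alpha=b^n_\alpha\,\dd t+\dd B^n_\alpha$. For every $\eta>0$, there are constants $\epsilon_n(\eta)\to0$ such that $|q^n_\alpha-1|+|b^n_\alpha-b_\alpha(X^n)|\le\epsilon_n(\eta)$ whenever $d_\alpha(X^n)\ge\eta$.
\item Let $R$ be the gap of an edge $(\alpha,\gamma)$ with $\alpha$ on level $k$. Let $0\le s<T$, $\rho\in(0,1)$, and $\tau_n:=T\wedge\inf\{t\ge s:D_{k-1}(X^n(t))<\rho\}$. Then
\[
\limsup_{n\to\infty}\,\E\int_s^{\tau_n}\chi_\delta\big(R(X^n(t))\big)\,\dd t\le C_{\rho,T}\,\delta,\quad\delta\in(0,\rho).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{compact}
An approximating sequence is tight, and each of its limit points is the law of a $p$-solution started from $x$.
\end{proposition}

\noindent\textbf{Proof.} By (A1) and the bound on the jumps, $B^n$ is tight with continuous limit points \cite[Chapter VI, Theorem 4.13 and Proposition 3.26]{JS}. By (A2) and \eqref{bbound}, the last hypothesis of Lemma \ref{osc} holds for $X^n_\alpha$ on $J$ as soon as
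\[
\mathrm{osc}_J\,B^n_\alpha+|J|\,\big(C/\eta+\epsilon_n(\eta)\big)<\eta.
\]
Induction over the levels now shows that $X^n$ is tight with continuous limit points. We pass to a subsequence and assume, by the Skorokhod Representation Theorem, that $(X^n,B^n)\to(X,B)$ locally uniformly almost surely. Property (ii) is then immediate from (A2).

For (i), we show by induction over $k$ that $D_k(X(t))>0$ for almost every $t$. Note that $D_1=\infty$. Take $R$, $s$, $T$, $\rho$ as in (A3), and let $\tau:=T\wedge\inf\{t\ge s:D_{k-1}(X(t))<2\rho\}$. Since $\liminf_n\tau_n\ge\tau$, Fatou's Lemma gives
\[
\E\int_s^\tau\one_{\{R(X(t))=0\}}\,\dd t\le C_{\rho,T}\,\delta
\]
for all $\delta\in(0,\rho)$, so the left-hand side is $0$. The intervals $[s,\tau]$ with rational $s$, $T$, $\rho$ cover $\{t:D_{k-1}(X(t))>0\}$. This completes the induction.

Lastly, $|\langle B^n_\alpha\rangle(t)-t|\le t\epsilon_n(\eta)+C\int_0^t\one_{\{d_\alpha(X^n)<\eta\}}\,\dd u$. By (i), it follows that $\langle B^n_\alpha\rangle(t)\to t$ in $L^1$. The fourth moments of $B^n(t)$ are bounded by the Burkholder-Davis-Gundy inequality. Hence, $B_\alpha(t)$ and $B_\alpha(t)B_\iota(t)-\one_{\{\alpha=\iota\}}t$ are martingales in the filtration of $(X,B)$, and $B$ is a Brownian motion in that filtration. \qed

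\begin{lemma}\label{solapprox}
Any $p$-solutions with parameters $\theta_n\to\theta>0$ and starting points $x_n\to x$ form an approximating sequence.
\end{lemma}

\noindent\textbf{Proof.} Only (A3) needs an argument. We apply Lemma \ref{gap} to $\psi(r):=\int_0^r2u\chi_\delta(u)\,\dd u\in[0,\delta^2]$. With $\kappa_n:=\theta_n\wedge1$, the lower bound in \eqref{gapdrift} yields
\[
\psi''(R)+\psi'(R)\,b_R=2\chi_\delta(R)+2R\chi_\delta'(R)+2R\chi_\delta(R)\,b_R\ge2\kappa_n\chi_\delta(R)-C\delta/\rho.
\]
Taking expectations in \eqref{gapito}, we get $2\kappa_n\E\int_s^{\tau_n}\chi_\delta(R)\,\dd t\le\delta^2+CT\delta/\rho$. \qed

\subsection{The Jack chains}\label{sec:jack}

For $m\in\K\cap\Z^I$, put $\ell^k_i:=m^k_i+\theta(i-k)$. In the \textit{Jack chain}, particle $\alpha=(k,i)$ is blocked if it sits at the position of its right parent. Otherwise, it jumps by $+1$ at the rate
\begin{equation}\label{rate}
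q_\alpha(m):=\prod_{j=1}^{k-1}\frac{\ell^k_i-\ell^{k-1}_j+\theta}{\ell^k_i-\ell^{k-1}_j+1}\ \prod_{j\ne i}\frac{\ell^k_i-\ell^k_j+1-\theta}{\ell^k_i-\ell^k_j}.
\end{equation}
We set $q_\alpha=0$ for a blocked particle. When a particle moves, it pushes along the particle of which it is the left parent if the two were at the same position, and so on up the levels.

This is the chain $X^{multi}_{disc}$ of \cite[Section 2]{GS} (see also \cite{DL}), with time slowed down by the factor $\theta$ and with each level listed in increasing order. To see this, we insert the product formulas for Jack polynomials \cite[Chapter VI, Section 10]{Mac} into the definitions of \cite{GS}. The single level jump rates and the Jack-Gibbs kernels from level $k$ to level $k-1$ then become, with $\ell=\ell^k$ and $\ell'=\ell^{k-1}$,
\begin{equation}\label{single}
c^k_i=\prod_{j\ne i}\Big(1+\frac\theta{\ell_i-\ell_j}\Big),
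\end{equation}
\begin{equation}\label{link}
L^k=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\prod_{i<j}(\ell'_j-\ell'_i)\prod_{j<i}\frac{\Gamma(\ell_i-\ell'_j+\theta)}{\Gamma(\ell_i-\ell'_j+1)}\prod_{j\ge i}\frac{\Gamma(\ell'_j-\ell_i)}{\Gamma(\ell'_j-\ell_i+1-\theta)}\prod_{i<j}\frac{\Gamma(\ell_j-\ell_i+1-\theta)}{\Gamma(\ell_j-\ell_i+\theta)}.
\end{equation}
The multilevel rate is $c^k_i\,L^k(m^k+e_i,m^{k-1})/L^k(m^k,m^{k-1})$, which equals \eqref{rate}. All of these are invariant under common shifts of the coordinates, so negative positions cause no difficulty. We quote the following from \cite[Section 2]{GS}.

\begin{proposition}\label{GSprop}
Suppose that, at time $0$, the lower levels of the Jack chain are obtained from the top level by applying the kernels $L^N,\ldots,L^2$ in turn. Then the same is true at every fixed time, and the top level is a Markov chain in which particle $i$ jumps by $+1$ at the rate $c^N_i$.
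\end{proposition}

For $p\in\K$, we define the \textit{$p$-chain} on $\K_p\cap\Z^I$ in the same way, except that only $p$-parents block and push, and that only the factors of \eqref{rate} involving particles $\iota$ with $p_\iota=p_\alpha$ are kept. For an unblocked particle, each factor has one of the forms $\big(\frac{u+\theta}{u+1}\big)^{\pm1}$, $u\ge0$. Thus, the rates are nonnegative and bounded. Furthermore, the factor involving $\iota$ is
\begin{equation}\label{factor}
1\pm\frac{\theta-1}{m_\alpha-m_\iota}+O\big(|m_\alpha-m_\iota|^{-2}\big),
\end{equation}
with the plus sign if $\iota$ is on level $k-1$, and the minus sign if it is on level $k$.

\begin{lemma}\label{chainapprox}
Let $m=m^h$ be $p$-chains with deterministic initial states such that $h\,m^h(0)\to x$. Put $X^h_\alpha(t):=h\,m_\alpha(t/h^2)-t/h$. Then there are martingales $B^h$ such that $(X^h,B^h)$ is an approximating sequence along any sequence $h\downarrow0$.
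\end{lemma}

\noindent\textbf{Proof.} Let $B^h_\alpha(t)$ be $h$ times the compensated number of jumps that $\alpha$ initiates by time $t/h^2$. Then (A1) holds with the rates $q_\alpha$. A particle that has just been pushed touches its parent. Hence, by \eqref{factor}, (A2) holds with $b^h_\alpha=(q_\alpha-1)/h$.

We turn to (A3), and let the constants depend on $\rho$. Put $a:=|m_\alpha-m_\gamma|$, and let $a'$ be the gap between $\gamma$ and its other child ($a'=\infty$ if they do not form an edge). Suppose that $D_{k-1}(X^h)\ge\rho$ and $ha\le\rho$. Then $\gamma$ is neither pushed nor blocked, and it jumps at the rate $1+O(h)$. The other parent of $\alpha$ neither pushes nor blocks $\alpha$, and all but at most two factors of $q_\alpha$ are $1+O(h)$.

If $\gamma$ is the left parent, then $a$ decreases at a rate of at most $(1+Ch)\one_{\{a\ge1\}}$, and it increases at the rate
\[
q_\alpha=(1+O(h))\,\frac{a+\theta}{a+1}\cdot\frac{a+a'+1}{a+a'+\theta}\ge(1-Ch)\,\frac{a+\kappa}{a+1}.
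\]
If $\gamma$ is the right parent, then $a$ increases at a rate of at least $1-Ch$, and for $a\ge1$ it decreases at the rate
\[
q_\alpha=(1+O(h))\,\frac a{a+\theta-1}\cdot\frac{a+a'+2\theta-1}{a+a'+\theta}\le(1+Ch)\,\frac a{a+\kappa-1}.
\]
Set $c:=1$ in the first case and $c:=\kappa$ in the second. Define $\Psi$ by $\Psi(0)=0$ and $\Psi(a+1)-\Psi(a)=2h^2(a+c)\chi_\delta(ha)$, so that $0\le\Psi\le2(\delta+h)^2$. In both cases, and for small $h$, the drift of $\Psi(a)$ on the time scale of $X^h$ is at least
\[
2(1-Ch)(a+\kappa)\chi_\delta(ha)-2(1+Ch)\,a\,\chi_\delta\big(h(a-1)^+\big)\ge2\kappa\chi_\delta(ha)-C(\delta+h).
\]
Here we used that $a\big(\chi_\delta(h(a-1))-\chi_\delta(ha)\big)$ is at most $\delta a/(a-1)\le2\delta$ for $a\ge2$, and vanishes for $a=1$ once $h$ is small. If $ha>\rho$ and $h<\rho-\delta$, then the drift of $\Psi(a)$ and $\chi_\delta(ha)$ both vanish, so the final bound persists. Dynkin's formula on $[s,\tau_n]$ now gives (A3). \qed

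\begin{corollary}\label{exist}
For all $p\in\K$, $\theta>0$ and $x\in\K_p$, there is a $p$-solution started from $x$. The laws of the $p$-solutions started in a given compact set form a compact set. Moreover, one can select the law $\P_x$ of a $p$-solution started from $x$ as a Borel function of $x$.
\end{corollary}

\noindent\textbf{Proof.} For existence, start the $p$-chain from $(\lfloor x_\alpha/h\rfloor)_{\alpha\in I}\in\K_p$, and use Lemma \ref{chainapprox} and Proposition \ref{compact}. Compactness follows from Lemma \ref{solapprox} and Proposition \ref{compact}. These two properties imply the existence of a Borel selection \cite[Lemma 12.1.8 and Theorem 12.1.10]{SV}. \qed

\section{Uniqueness in law}\label{sec:uniq}

\begin{proposition}\label{uniq}
For all $p\in\K$ and $\theta>0$, the law of a $p$-solution $(X,B)$ is determined by its starting point.
\end{proposition}

\noindent\textbf{Proof.} We use induction over the number of edges of $p$. If there are none, then $X=X(0)+B$. Now, let $p$ have at least one edge, and assume the claim for all points with fewer edges. Let
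\[
V:=\{x\in\R^I:\ x_\alpha=x_\gamma\text{ for all edges }(\alpha,\gamma)\text{ of }p\},
\]
let $\Pi$ be the orthogonal projection onto $V^\perp$, and let $\mathcal C:=\Pi\K_p=\K_p\cap V^\perp$. The objects $\K_p$, $b^p$ and $d^p$ are invariant under translations by $V$. The set $\mathcal C$ is a convex cone with a nonempty interior $\mathcal C^\circ$ in $V^\perp$, and $0\in\partial\mathcal C$. We put
\[
Z:=\Pi X,\qquad\sigma:=\inf\{t\ge0:Z(t)=0\},\qquad T_r:=\inf\{t\ge0:|Z(t)|\ge r\}.
\]
The proof has six steps. Step 1 gives uniqueness up to $\sigma$. Steps 2, 3 and 4 show that there is only one way of leaving $0$. Steps 5 and 6 recover the laws of $Z$ and of $(X,B)$.

\medskip

\noindent\textbf{Step 1.} Let $x\in\K_p\setminus V$ and $p':=p+\epsilon x$ with a small $\epsilon>0$. Then $p'\in\K$, and $p'_\alpha=p'_\iota$ if and only if both $p_\alpha=p_\iota$ and $x_\alpha=x_\iota$. In particular, $p'$ has fewer edges than $p$. In a small ball $U$ around $x$, the cones $\K_p$ and $\K_{p'}$ agree, the sets $\{d^p_\alpha=0\}$ and $\{d^{p'}_\alpha=0\}$ agree, and $g:=b^p-b^{p'}$ extends to a bounded smooth function.

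Consider a $p$-solution started in $U$, and let $\tau$ be the minimum of $1$ and its exit time from $U$. By Girsanov's Theorem, $\widetilde B:=B+\int_0^{\cdot\wedge\tau}g(X)\,\dd t$ is a Brownian motion under an equivalent measure, and then $(X,\widetilde B)$ is a $p'$-solution up to $\tau$. By gluing and the induction hypothesis, the law of $(X,\widetilde B)$ stopped at $\tau$ under the new measure is determined by $X(0)$. The Girsanov density and the stopped $B$ are functions of this stopped pair. So the original law of $(X,B)$ stopped at $\tau$ is determined by $X(0)$ as well. Covering compact subsets of $\K_p\setminus V$ by such balls and restarting, we conclude that the law of $(X,B)$ stopped at $\sigma$ is determined by $X(0)$.

By translation invariance, for any $p$-solution with $Z(0)=z$, the law of $Z(\cdot\wedge\sigma)$ is the same as under the measure $\P_z$ of Corollary \ref{exist}. In particular, this stopped process is strong Markov and scale invariant.

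\medskip

\noindent\textbf{Step 2.} Every $p$-solution with $|Z(0)|\le r$ satisfies
\begin{equation}\label{exit}
\E[T_r]\le r^2/\kappa.
\end{equation}
Indeed, pick an edge $(\alpha,\gamma)$ with $\alpha$ on the lowest possible level $k$. Then $D_{k-1}=\infty$, so Lemma \ref{gap} applies with arbitrarily large $\rho$. It shows that $R^2-2\kappa t$ is a local submartingale. Since $R^2\le2|Z|^2$, optional stopping gives \eqref{exit}.

\medskip

\noindent\textbf{Step 3.} Let $S:=\{z\in\mathcal C:|z|=1\}$, and fix $e\in S\cap\mathcal C^\circ$. For a bounded Borel $f\ge0$ on $S$, put
\[
u_f(z):=\E_z\big[f(Z(T_2)/2);\,T_2<\sigma\big],\quad0<|z|<2,\qquad Hf:=u_f|_S,\qquad\nu(f):=u_f(e).
\]
We claim that there is a $c>0$, and for each $\delta>0$ a $C_\delta<\infty$, such that for all such $f$,
\begin{equation}\label{doeblin}
c\,\nu(f)\le Hf\le C_\delta\,\nu(f)+\delta\sup f\quad\text{on }S.
\end{equation}
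In the convex open set $O:=\mathcal C^\circ\cap\{|z|<2\}$, the process $Z$ is a Brownian motion with the smooth drift $\Pi b$. By the strong Markov property, $u_f$ has the corresponding mean value property on balls, and so solves $\frac12\Delta u+\Pi b\cdot\nabla u=0$ in $O$. By Harnack's inequality, $u_f$ is comparable to $\nu(f)$ on each compact subset of $O$, with constants that do not depend on $f$. Also, $\nu(1)>0$, because $Z$ can follow the ray through $e$ closely.

Let $G_j$ be the set of paths for which there is a $t$ such that $\mathrm{dist}(Z(t),\partial\mathcal C)>1/j$ and $\frac12<|Z|<\frac32$ on $[0,t]$. These sets are open and increasing in $j$. By (i), their union has probability $1$ for every $p$-solution started in $S$. The laws of such solutions form a compact set, on which the probability of $G_j$ is lower semicontinuous. By Dini's argument, for each $\delta\in(0,1)$ there is a $j$ with $\P_z(G_j)\ge1-\delta$ for all $z\in S$. Let
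\[
F:=\big\{z\in\mathcal C:\ \mathrm{dist}(z,\partial\mathcal C)\ge1/j,\ \tfrac12\le|z|\le\tfrac32\big\},
\]
a compact subset of $O$. Stopping $Z$ when it hits $F$ or leaves the annulus $\{\frac12<|z|<\frac32\}$, we find
\[
(1-\delta)\inf_Fu_f\le Hf\le\sup_Fu_f+\delta\sup f.
\]
Harnack's inequality now yields \eqref{doeblin}, where we take $\delta=\frac12$ for the lower bound.

Next, let $v_n:=H^n1$ and $a_n:=\nu(v_n)$. The lower bound in \eqref{doeblin} gives $v_{n+1}\ge ca_n$, and hence $a_{n+1}\ge c_1a_n>0$ with $c_1:=c\nu(1)$. The upper bound with $\delta=c_1/2$ gives
\[
\frac{\sup v_{n+1}}{a_{n+1}}\le\frac{C_\delta}{c_1}+\frac12\cdot\frac{\sup v_n}{a_n}.
\]
Therefore, there is an $M<\infty$ such that $v_{n+1}\le\sup v_n\le Ma_n$ for all $n$.

Let $\underline f_n$ and $\overline f_n$ be the infimum and the supremum of $H^nf/v_n$ over $S$. Applying the lower bound in \eqref{doeblin} to the nonnegative functions $H^nf-\underline f_nv_n$ and $\overline f_nv_n-H^nf$, we obtain
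\[
\underline f_{n+1}-\underline f_n\ge\frac{c\,\nu(H^nf-\underline f_nv_n)}{Ma_n},\qquad
\overline f_n-\overline f_{n+1}\ge\frac{c\,\nu(\overline f_nv_n-H^nf)}{Ma_n}.
\]
The two right-hand sides are nonnegative and add up to $\frac cM(\overline f_n-\underline f_n)$. Hence, $\underline f_n$ and $\overline f_n$ converge to a common limit, which we denote by $\pi(f)$.

\medskip

\noindent\textbf{Step 4.} For any $p$-solution and $\eta>0$, let $\sigma_0:=\sigma$ and, for $j\ge1$,
\[
\tau_j:=\inf\{t\ge\sigma_{j-1}:|Z(t)|=\eta\},\qquad\sigma_j:=\inf\{t\ge\tau_j:Z(t)=0\}.
\]
Suppose that $Z(0)=0$, and take $\eta=2^{-n}$ with $n\ge1$. By \eqref{exit} and path continuity, there is almost surely exactly one $j$ with $\tau_j<T_1<\sigma_j$. By scaling and the strong Markov property, $\E_{\eta z}[f(Z(T_1));\,T_1<\sigma]=H^nf(z)$ for $z\in S$. Restarting at the times $\tau_j$, we get
\[
\E[f(Z(T_1))]=\sum_{j\ge1}\E\big[H^nf(Z(\tau_j)/\eta);\,\tau_j<T_1\big],\qquad
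1=\sum_{j\ge1}\E\big[v_n(Z(\tau_j)/\eta);\,\tau_j<T_1\big].
\]
So $\E[f(Z(T_1))]\in[\underline f_n,\overline f_n]$ for all $n$, that is, $\E[f(Z(T_1))]=\pi(f)$. By scaling, $Z(T_r)/r$ has one and the same law $\pi$ for all $r>0$ and all $p$-solutions with $Z(0)=0$.

\medskip

\noindent\textbf{Step 5.} Fix $r>0$, and consider a $p$-solution with $Z(0)=z$, $|z|<r$. Let $\phi\ge0$ be a bounded Borel function on $\mathcal C$ that vanishes on $\{|z|\le\eta\}$ for some $\eta\in(0,r)$. Put
\[
g(z):=\E_z\int_0^{\sigma\wedge T_r}\phi(Z(t))\,\dd t,\qquad w(z):=\P_z(\sigma<T_r),
\]
and write $\bar g$, $\bar w$ for the $\pi$-averages of $g(\eta\,\cdot)$, $w(\eta\,\cdot)$. The intervals $[\sigma_{j-1},\tau_j]$ contribute nothing to the integral of $\phi(Z)$. Restarting at the times $\sigma_{j-1}$ and $\tau_j$, and using Steps 1 and 4, we find
\[
\E\int_0^{T_r}\phi(Z(t))\,\dd t=g(z)+w(z)\sum_{j\ge1}\bar w^{\,j-1}\,\bar g.
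\]
The right-hand side does not depend on the solution. By (i), $Z$ spends zero time at $0$. Hence, by monotone convergence, $G\phi(z):=\E\int_0^{T_r}\phi(Z(t))\,\dd t$ does not depend on the solution for any bounded Borel $\phi\ge0$. By \eqref{exit}, $\sup G\phi\le(r^2/\kappa)\sup\phi$.

Restarting at deterministic times, we obtain by induction over $n$ that
\[
\int_0^\infty\frac{t^n}{n!}\,\E[\phi(Z(t));\,t<T_r]\,\dd t=G^{n+1}\phi(z),\quad n\ge0.
\]
The right-hand side grows at most geometrically in $n$. So the measure $\E[\phi(Z(t));\,t<T_r]\,\dd t$ has an exponential moment and is determined by its moments. For continuous $\phi$, its density is right-continuous in $t$. Letting $r\to\infty$, we see that the law of $Z(t)$ is determined by $z$ for every $t$. By restarting, the same holds for all finite dimensional distributions of $Z$.

\medskip

\noindent\textbf{Step 6.} Let $\zeta$ be continuous and compactly supported in $\mathcal C^\circ$. By (ii), $\int_0^t\zeta(Z)\,\dd\Pi B$ is the limit in probability of
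\[
\sum_j\zeta(Z(t_j))\,\big(Z(t_{j+1})-Z(t_j)\big)-\int_0^t\zeta(Z)\,\Pi b(Z)\,\dd s
\]
along partitions of $[0,t]$ with vanishing mesh. By (i), these stochastic integrals converge to $\Pi B(t)$ as $\zeta\uparrow\one_{\mathcal C^\circ}$. Hence, $\Pi B$ is a function of $Z$, and the law of $(Z,\Pi B)$ is determined.

To see that $W:=B-\Pi B$ is independent of $Z$, we follow an idea of \textsc{Cherny} \cite{Ch}. Let $W'$ be an independent Brownian motion in $V$. Enlarge the filtration by the filtration of $W'$, and by the whole path of $W$ at time $0$. The future increments of $\Pi B$ and of $W$ are independent of each other and of the past, so $\Pi B+W'$ is a Brownian motion in the enlarged filtration. By the invariance under $V$, the pair $(X+W'-W,\Pi B+W')$ is a $p$-solution in this filtration, and its projection is still $Z$. Restarting it at time $0$ and using Step 5, we see that the conditional law of $Z$ given $W$ is deterministic. Thus, the law of $(Z,B)$ is determined.

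Finally, each $\alpha$ is joined by a descending chain of edges to an index $\iota$ without $p$-parents. Then $X_\iota=X_\iota(0)+B_\iota$ and $X_\alpha-X_\iota=Z_\alpha-Z_\iota$. So $X$ is a function of $X(0)$, $Z$ and $B$, and the proof is complete. \qed

\begin{corollary}\label{converge}
Every approximating sequence for $p=0$ converges in distribution to the solution started from $x$. The convergence holds also for the sequences in Lemmas \ref{solapprox} and \ref{chainapprox} with random initial states whose laws converge weakly.
\end{corollary}

\noindent\textbf{Proof.} The first claim combines Propositions \ref{compact} and \ref{uniq}. For the second, couple the initial states so that they converge almost surely, and condition on them. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

From now on, $p=0$. Weak existence and uniqueness in law are given by Corollary \ref{exist} and Proposition \ref{uniq}, and the strong Markov property follows by restarting. We also note that the first $k$ levels of a solution form a solution with $k$ in place of $N$. Step 1 below proves (a) and (b) for $\theta\le1$, Steps 2 and 3 do so for $\theta>1$, and Step 4 proves (c).

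\medskip

\noindent\textbf{Step 1.} Let $\theta\le1$. It is enough to construct a solution of the form $X=\Phi(B)$, adapted to $B$. Indeed, by uniqueness in law, every solution $(X',B')$ from the same point then satisfies $X'=\Phi(B')$, which is pathwise uniqueness. We use induction over $N$, the case $N=1$ being trivial. Let the first $N-1$ levels be a strong solution, denote level $N-1$ by $y$, and set $y_0:=-\infty$, $y_N:=\infty$.

We rely on the extended Skorokhod map $\Gamma_i$ for the moving interval $[y_{i-1}(\cdot),y_i(\cdot)]$. By \cite[Theorem 2.6]{BKR}, for every continuous path $f$ starting in this interval, there is a unique continuous path $\Gamma_if$ in the interval, with the same starting point and the following property. The difference $\Gamma_if-f$ is nondecreasing while $\Gamma_if<y_i$, and nonincreasing while $\Gamma_if>y_{i-1}$. The explicit formula given there shows that $\Gamma_i$ is non-anticipating and $2$-Lipschitz in the uniform norm.

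For $\epsilon,\epsilon'>0$ and $\xi\in\prod_i[y_{i-1},y_i]$, define
\[
b_i^{\epsilon,\epsilon'}(\xi,y):=(1-\theta)\bigg(\sum_{j=i}^{N-1}\frac1{y_j-\xi_i+\epsilon'}+\sum_{j<i}\frac1{\xi_i-\xi_j+\epsilon'}-\sum_{j<i}\frac1{\xi_i-y_j+\epsilon}-\sum_{j>i}\frac1{\xi_j-\xi_i+\epsilon}\bigg).
\]
For $\epsilon=\epsilon'=0$, this is $b^N_i$. The function $b_i^{\epsilon,\epsilon'}$ is bounded and Lipschitz. It is nondecreasing in $\epsilon$ and in each $\xi_j$, $j\ne i$, and nonincreasing in $\epsilon'$. By Picard iteration, the system
\[
\xi_i=\Gamma_i\Big(x^N_i+B^N_i+\int_0^\cdot b_i^{\epsilon,\epsilon'}(\xi,y)\,\dd s\Big),\quad i=1,\ldots,N
\]
has a unique solution $\xi^{\epsilon,\epsilon'}$, which is adapted to $B$.

We claim that $\xi^{\epsilon,\epsilon'}$ is nondecreasing in $\epsilon$ and nonincreasing in $\epsilon'$. Let $\xi$ and $\tilde\xi$ correspond to two such drifts $b\le\tilde b$. While $\xi_i>\tilde\xi_i$, the path $\xi_i$ is not pushed up, the path $\tilde\xi_i$ is not pushed down, and
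\[
b_i(\xi,y)-\tilde b_i(\tilde\xi,y)\le b_i(\xi\vee\tilde\xi,y)-b_i(\tilde\xi,y)\le L\sum_j(\xi_j-\tilde\xi_j)^+,
\]
where $L$ is a Lipschitz constant of $b_i$. Hence $(\xi_i-\tilde\xi_i)^+(t)\le L\int_0^t\sum_j(\xi_j-\tilde\xi_j)^+\,\dd s$, and Gronwall's Lemma proves the claim.

Since $|b_i^{\epsilon,\epsilon'}|\le C/d_{(N,i)}$ uniformly in $\epsilon$ and $\epsilon'$, Lemma \ref{osc} shows that the family $\{\xi^{\epsilon,\epsilon'}\}$ is almost surely equicontinuous on compact time intervals. Therefore, the monotone limit
\[
X^N:=\lim_{\epsilon'\downarrow0}\,\lim_{\epsilon\downarrow0}\,\xi^{\epsilon,\epsilon'}
\]
exists locally uniformly and is adapted to $B$. Choose $(\epsilon_n,\epsilon_n')\to0$ such that $\xi^{\epsilon_n,\epsilon_n'}\to X^N$ locally uniformly in probability.

Together with the lower levels and $B$, these processes form an approximating sequence. Conditions (A1) and (A2) are clear, and (A3) for the lower levels follows from Lemma \ref{solapprox}. For an edge $(\alpha,\gamma)$ with $\alpha$ on level $N$, we repeat the proof of that lemma. On $[s,\tau_n]$, the parents of $\alpha$ are at least $2\rho$ apart. So the constraining term has finite variation and moves only when $R=0$ or $R\ge2\rho$, where $\psi'$ vanishes. For $0<R\le\rho$, the terms of $b_i^{\epsilon,\epsilon'}$ that drive $\alpha$ towards $\gamma$ add up to at most $(1-\theta)/R+C/\rho$. Thus, the lower bound in \eqref{gapdrift} remains valid, and (A3) follows. By Proposition \ref{compact}, the limit $(X,B)$ is a solution.

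For $\theta=1$, the drifts vanish and $X^N_i=\Gamma_i(x^N_i+B^N_i)$. This is the level by level reflection that defines the Warren process.

\medskip

\noindent\textbf{Step 2.} Let $\theta>1$, and let $(X,B)$ be a solution started from $x$. We prove by induction over $k$ that, for all $\alpha$ on level $k$ and all $T$,
\begin{equation}\label{inv}
\E\int_0^T\frac{\dd t}{d_\alpha(X(t))}<\infty,
\end{equation}
and that \eqref{SDE} holds for $X_\alpha$ in the ordinary sense. In view of \eqref{bbound}, this gives (b). The case $k=1$ is trivial. For $k\ge2$, write $\xi:=X^k$, $y:=X^{k-1}$, and
\[
a_i:=\xi_i-y_{i-1},\qquad a_i':=y_i-\xi_i,\qquad g_i:=a_i+a_i',
\]
with $a_1=a_k'=\infty$. For $1<i<k$, we have $g_i\ge d_{(k-1,i)}(X)$. So $\E\int_0^Tg_i^{-1}\,\dd t<\infty$ for all $i$ by the induction hypothesis. Decompose $b^k_i=(\theta-1)(b_i^+-b_i^-)$, where
\[
b_i^+:=\sum_{j<i}\Big(\frac1{\xi_i-y_j}-\frac1{\xi_i-\xi_j}\Big),\qquad
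b_i^-:=\sum_{j=i}^{k-1}\Big(\frac1{y_j-\xi_i}-\frac1{\xi_{j+1}-\xi_i}\Big).
\]
By interlacing, all summands are nonnegative, $b_i^+\le1/a_i$ and $b_i^-\le1/a_i'$. Keeping only the summands from the nearest particles, we also get
\begin{equation}\label{lower}
\sum_{i=1}^k(b_i^++b_i^-)\ge\sum_{i=2}^k\Big(\frac1{a_i}+\frac1{a_{i-1}'}-\frac2{a_i+a_{i-1}'}\Big)\ge\frac12\sum_{i=2}^k\Big(\frac1{a_i}+\frac1{a_{i-1}'}\Big).
\end{equation}

Fix $\alpha=(k,i)$, and let $\varphi:=(1/a_i+1/a_i')^{-1}\in[d_\alpha/2,d_\alpha]$. Where $\varphi>0$, it is a smooth function of $(\xi_i,y)$ with bounded first derivatives and with second derivatives bounded by $C/g_i$. For $1<i<k$,
\[
\partial_{\xi_i}\varphi\cdot(b_i^+-b_i^-)=\Big(1-\frac{2a_i}{g_i}\Big)b_i^++\Big(1-\frac{2a_i'}{g_i}\Big)b_i^-\ge b_i^++b_i^--\frac4{g_i},
\]
and for $i\in\{1,k\}$ the left-hand side equals $b_i^++b_i^-$. Let $\psi$ be smooth and convex, vanish near $0$, and satisfy $0\le\psi'\le1$. The localized It\^o formula for $\psi(\varphi)$, in which we drop the nonnegative term with $\psi''$, gives
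\[
(\theta-1)\,\E\int_0^T\psi'(\varphi)\,(b_i^++b_i^-)\,\dd t\le\E[d_\alpha(X(T))]+C\,\E\int_0^T\Big(\frac1{g_i}+\sum_j|b^{k-1}_j(X)|\Big)\,\dd t.
\]
The right-hand side is finite. Indeed, using (ii) after the last time at which $d_\alpha\le1$ (or after time $0$), we see that $d_\alpha(X(T))\le1+d_\alpha(x)+CT+2\sup_{[0,T]}(|B_\alpha|+|y|)$. Letting $\psi'\uparrow\one_{(0,\infty)}$, summing over $i$ and using \eqref{lower}, we obtain \eqref{inv}.

It remains to exclude a boundary term. Let $\zeta$ be as in the proof of Lemma \ref{gap}. For $1<i<k$, put
\[
F_\eta:=y_{i-1}+\int_0^{a_i}\zeta(u/\eta)\,\zeta\big((g_i-u)/\eta\big)\,\dd u.
\]
For $i=k$, omit the second factor, and treat $i=1$ by symmetry. Near any point with $d_\alpha=0$, $F_\eta$ is a smooth function of $y$ alone, so the localized It\^o formula applies to it. Moreover, $F_\eta-\xi_i=O(\eta)$. The first derivatives of $F_\eta-\xi_i$ are bounded by $C\one_{\{d_\alpha\le\eta\}}$, and the second ones by $C\eta^{-1}\one_{\{d_\alpha\le\eta\}}\le Cd_\alpha^{-1}\one_{\{d_\alpha\le\eta\}}$. By \eqref{inv} and dominated convergence, the limit $\eta\downarrow0$ of It\^o's formula for $F_\eta$ is \eqref{SDE} for $X_\alpha$.

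\medskip

\noindent\textbf{Step 3.} We continue with $\theta>1$. For fixed $y_1<\cdots<y_{k-1}$, the drift of level $k$ is $(\theta-1)\nabla U$, where
\[
U(\xi):=\sum_{i,j}\log|\xi_i-y_j|-\sum_{i<l}\log(\xi_l-\xi_i),\qquad\xi\in\prod_i(y_{i-1},y_i).
\]
We claim that $U$ is concave. By interlacing, $\prod_j(s-y_j)/\prod_l(s-\xi_l)=\sum_lw_l/(s-\xi_l)$ with all $w_l>0$. Consider
\[
f_i(s):=\frac{\prod_j(s-y_j)}{\prod_{l\ne i}(s-\xi_l)}=w_i+(s-\xi_i)\sum_{l\ne i}\frac{w_l}{s-\xi_l}.
\]
Then
\[
-\partial_i^2U=-(\log f_i)''(\xi_i)\ge-\frac{f_i''(\xi_i)}{f_i(\xi_i)}=\sum_{l\ne i}\frac{2w_l}{w_i(\xi_i-\xi_l)^2},
\]
while $-\partial_i\partial_lU=(\xi_i-\xi_l)^{-2}$ for $l\ne i$. Hence, for all $u\in\R^k$,
\[
-u\cdot(\nabla^2U)u\ge\sum_{i<l}\frac2{(\xi_i-\xi_l)^2}\Big(\frac{w_l}{w_i}u_i^2+\frac{w_i}{w_l}u_l^2+u_iu_l\Big)\ge0.
\]

Now, let $X$ and $\widetilde X$ be solutions with the same starting point and the same $B$, and suppose that their first $k-1$ levels agree. By Step 2, $X^k-\widetilde X^k$ is absolutely continuous. By (i) and the concavity of $U$, the derivative of $|X^k-\widetilde X^k|^2$ is nonpositive almost everywhere. So $X^k=\widetilde X^k$, and pathwise uniqueness follows by induction over $k$. The Yamada-Watanabe argument \cite[Chapter 5, Proposition 3.20 and Corollary 3.23]{KS}, which is unaffected by the pathwise conditions (i) and (ii), then provides a strong solution.

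\medskip

\noindent\textbf{Step 4.} We prove (c) for all $\theta>0$. First, let $\mu_0=\delta_x$ with $x$ in the interior of $\W$. Start the Jack chain with the top level $\lfloor x/h\rfloor$ and with the lower levels sampled from $L^N,\ldots,L^2$.

By \eqref{link} and Stirling's formula, $h^{1-k}L^k$, viewed in the coordinates $hm$, converges to $\lambda^{k,\theta}$ locally uniformly on the set of strictly interlacing pairs. Both are probability kernels, so Scheff\'e's Lemma gives the following. Whenever the rescaled and recentered top level converges to an interior point $z$ of $\W$, the conditional law of the rescaled and recentered lower levels converges weakly to $\Lambda^{N,\theta}(z,\cdot)$. In particular, by Corollary \ref{converge}, $X^h$ converges to the solution $X$ with the initial law $\delta_x\times\Lambda^{N,\theta}$.

By Proposition \ref{GSprop}, the process $\xi_i(t):=h\,\ell^N_i(t/h^2)-t/h=X^{h,N}_i(t)+O(h)$ has the generator
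\[
\mathcal A_hf(\xi)=\frac1{h^2}\sum_i\prod_{j\ne i}\Big(1+\frac{\theta h}{\xi_i-\xi_j}\Big)\big(f(\xi+he_i)-f(\xi)\big)-\frac1h\sum_i\partial_if(\xi).
\]
Let $f$ be a symmetric polynomial. Then $h^2\mathcal A_hf$ is symmetric in $\xi$, and it becomes a polynomial in $(\xi,h)$ upon multiplication by $\prod_{i<j}(\xi_j-\xi_i)$. It is therefore a polynomial itself. Expanding in $h$, we see that $\mathcal A_hf\to\mathcal Af$ locally uniformly on $\R^N$, where $\mathcal A$ is the generator \eqref{gen} of the $\theta$-DBM. After stopping at exit times from large balls, we can pass to the limit in the associated martingales. Thus, $f(X^N(t))-\int_0^t\mathcal Af(X^N(s))\,\dd s$ is a local martingale in the filtration of $X^N$. By Lemma \ref{poly}, $X^N$ is a $\theta$-DBM.

For almost every $t$, we have $\mu_t(\partial\W)=0$ by (i). For such $t$, Proposition \ref{GSprop} and the convergence of the kernels show that $X(t)$ has the law $\mu_t\times\Lambda^{N,\theta}$. Both laws are weakly continuous in $t$, so they agree for all $t\ge0$.

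Both conclusions extend to $x\in\partial\W$ by approximation, since $\Lambda^{N,\theta}$, the law of the solution (Corollary \ref{converge}) and the law of the $\theta$-DBM (Appendix \ref{app}) depend continuously on the starting point. They extend to an arbitrary $\mu_0$ by integration. Finally, for $k<N$, the first $k$ levels form a solution with $k$ levels and a $\theta$-Gibbs initial law. Its top level $X^k$ is therefore a $\theta$-DBM. \qed

\section{Proofs of Theorems \ref{cont} and \ref{jack}}\label{sec:conv}

Theorem \ref{cont} is Corollary \ref{converge} applied to the sequences of Lemma \ref{solapprox}. Theorem \ref{jack} is the same corollary applied to the sequences of Lemma \ref{chainapprox}, since the Jack chain is the $0$-chain. \qed

\begin{remark}
The map $(\theta,\mu_0)\mapsto\mu_0\times\Lambda^{N,\theta}$ is weakly continuous. Hence, Theorem \ref{cont} shows that the MDBMs of Theorem \ref{main}(c) depend continuously on $(\theta,\mu_0)$, with no condition on $\mu_0(\partial\W)$. In particular, the Warren process is their limit both as $\theta\downarrow1$ and as $\theta\uparrow1$. Theorem \ref{main}(c) also realizes, for every $\theta>0$, the intertwining of DBMs of different dimensions proved by \textsc{Ramanan} and \textsc{Shkolnikov} \cite{RS} as a diffusion in $\K$.
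\end{remark}

\appendix
\section{Two Properties of Dyson Brownian Motion}\label{app}

By \cite[Theorem 3.1]{CL}, for every $\theta>0$ and every starting point in $\W$, the SDE \eqref{DBM} has a unique strong solution in $\W$, and its drift is integrable along the paths. The drift is the gradient of the concave function $\theta\sum_{i<j}\log(x_j-x_i)$. So the distance between two solutions driven by the same Brownian motion is nonincreasing, and the law of the $\theta$-DBM is continuous in the starting point.

The second property is a characterization by symmetric polynomials; see \cite{GM}, \cite{RS} for related uses of them. The operator
\begin{equation}\label{gen}
\mathcal Af:=\frac12\Delta f+\theta\sum_{i<j}\frac{\partial_if-\partial_jf}{x_i-x_j}
\end{equation}
maps symmetric polynomials to symmetric polynomials and lowers the degree by at least $2$.

\begin{lemma}\label{poly}
Let $Y$ be a continuous $\W$-valued process with a deterministic starting point. Suppose that $f(Y(t))-\int_0^t\mathcal Af(Y(s))\,\dd s$ is a local martingale for every symmetric polynomial $f$. Then $Y$ is a $\theta$-DBM.
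\end{lemma}

\noindent\textbf{Proof.} We have $\mathcal A|x|^{2n}=n\big(N+\theta N(N-1)+2n-2\big)|x|^{2n-2}$. By induction over $n$ and Fatou's Lemma, $\E|Y(\tau)|^{2n}$ is bounded over stopping times $\tau\le t$, for each $n$ and $t$. So the local martingales are true martingales. Iterating the martingale identity, we get
\[
\E[f(Y(t))\,|\,\mathcal F_s]=\sum_{j\ge0}\frac{(t-s)^j}{j!}\,(\mathcal A^jf)(Y(s)),\quad s\le t,
\]
where the sum is finite. By It\^o's formula, the $\theta$-DBM satisfies the same hypothesis, and hence the same identity.

Therefore, the conditional law of $Y(t)$ given $\mathcal F_s$ and the time $t-s$ law of the $\theta$-DBM started from $Y(s)$ have symmetrizations on $\R^N$ with the same moments. By the two formulas above, the moment of $|x|^{2n}$ is at most $(Cn)^n$, where $C$ depends on $t-s$ and $Y(s)$. So the moments determine the symmetrizations, which in turn determine the laws on $\W$. Thus, $Y$ is a Markov process with the transition kernels of the $\theta$-DBM. \qed

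\end{document}
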